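# GreedTok Is a 0.332-Approximation, Beyond the Limit of the Window Recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** GreedTok (Lim et al., 2025) builds a vocabulary of $k$ strings by always taking the string with the largest immediate saving. Baliga, Xie and Byju placed its worst-case ratio to the optimal saving between $0.3287$ and $0.33862$. We raise the guarantee to $0.332$ for every corpus, budget and tie-breaking rule. Their recursion examines one optimal token at a time, and we show that it cannot prove more than $0.33143$. We pass this limit through a constraint between tokens: optimal tokens that are damaged internally by the same greedy choice share substrings, and those substrings competed with that choice.

## 1 Introduction

A vocabulary is good for compression if it cuts the training text into few tokens. GreedTok [8] chooses its vocabulary one string at a time and never undoes an occurrence that it has committed. A short string committed across the border of two useful tokens therefore blocks both. We study how small a fraction of the optimal saving can survive such mistakes.

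**What goes wrong: tokens of four characters.** The best previous guarantee, $0.3287$, is due to Baliga, Xie and Byju [1]. They bound each greedy gain from below by the scores of the substrings, or *windows*, of an optimal token. For tokens of at most three characters this gives the exact constant $0.33861\ldots$. At four characters it already gives less than $0.33143$. The loss comes from an adversary that covers interior pairs in arbitrarily small portions, each at the last possible moment. A real greedy run cannot do this to all tokens at once.

**Results.** Let $G_k$ be the saving of GreedTok with budget $k$, and let $\mathrm{OPT}_k$ be the optimal saving.

1. **GreedTok is a $0.332$-approximation** (Theorem 6). We have $G_k\ge0.332\,\mathrm{OPT}_k$, with no restriction on the alphabet or on token lengths.
2. **The window recursion stops below $0.33143$** (Proposition 2). So the first result cannot be obtained from better window distributions in the framework of [1].

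| Statement | Constant | Where |
|---|---|---|
| previous guarantee for all $k$ | $0.3287$ | [1] |
| ceiling for the window recursion | $0.33143$ | Proposition 2 |
| **new guarantee for all $k$** | $\mathbf{0.332}$ | Theorem 6 |
| upper bound from junction corpora | $0.33862$ | [1] |

This closes about a third of the gap. The exact constant remains open.

**Key ideas.** We follow each optimal token through the whole run. As the greedy gains fall, a certain amount of the token must be covered to keep its windows from winning. Anything covered ahead of this schedule is a surplus for greedy. To avoid a surplus, a step must spread its gain thinly over many tokens. Those tokens then share substrings of the chosen string, and the greedy rule limits how many of them there can be.

**Prior and concurrent work.** Lim et al. [8] introduced the algorithm. Windows, the charging of boundary pairs at half weight, and the junction corpora come from [1]. Ion et al. [5] prove the ratios $(1-1/e)/2$ and $(1-e^{-3})/3$, both below $0.317$, for two other greedy algorithms with the same objective. Bastan et al. [3] study the token count rather than the saving. Greedy byte-pair encoding is analysed in [7, 2]. Section 6 describes related ideas in [2].

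**What is new.** The new ingredients are a potential function that records how much of each commit is premature, and a bound on the total overlap between a chosen string and the optimal tokens.

**Roadmap.** Section 2 fixes the model and lists the facts imported from [1]. Section 3 outlines the argument. Section 4 sets up the accounting and proves the barrier. Section 5 proves the main theorem from three statements, which are established in Appendices A–C.

## 2 Model

**Corpus, pairs, savings.** A corpus is a finite set of words with positive counts. All masses, gains and savings are weighted by these counts. A *pair* is a position between two adjacent characters of a word. An occurrence of a string $x$ has $|x|-1$ interior pairs and at most two boundary pairs. For a set $S$ of strings of length at least two, $f(S)$ is the largest number of interior pairs in a disjoint family of occurrences of strings from $S$. We put $\mathrm{OPT}_k=\max_{|S|\le k}f(S)$.

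**GreedTok.** Initially no pair is covered. An occurrence is *valid* if it has no covered boundary pair. Its *gain* is the number of its uncovered interior pairs. To score a string, scan each word from left to right, *place* every valid occurrence that does not overlap the one placed before it, and add up the gains.

Step $t$ chooses a new string $x_t$ of maximum score $g_t$ and covers the interior pairs of its placed occurrences. We write $G_t=g_1+\dots+g_t$. If the candidates run out, the remaining gains are zero.

**Tokens, paths, cost.** Fix an optimal set $S^*$ and an optimal disjoint family of occurrences. For a token $y\in S^*$, let $n=|y|-1$, let $\mu$ be the mass of its occurrences in this family, and let $V=n\mu$. We discard tokens with $\mu=0$. Thus $\sum_yV_y=\mathrm{OPT}_k$.

The *offsets* $1,\dots,n$ of an occurrence are its interior pairs, and the offsets $0$ and $n+1$ are its two ends. The end of a word counts as uncovered. The *path* of an optimal occurrence is its set of uncovered offsets. Let $a_e$ be the mass of the paths of $y$ that miss $e$, and put
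$$c_K=\sum_{e\in K}a_e,\qquad c^\circ=c_{[1,n]},\qquad c=c^\circ+\tfrac12(a_0+a_{n+1}).$$
We call $c$ the *cost* of $y$.

**Imported facts.** We use four results of [1].

- **(F1)** Pairwise disjoint occurrences of one string, all valid after step $t$, have total gain at most $g_{t+1}$. This combines the lemmas "Chosen strings" and "Interference is free".
- **(F2)** The gains satisfy $g_1\ge g_2\ge\cdots$. The lazy loop of [8], read as in [1], always selects a string of maximum score. This is the corollary "Scores never increase".
- **(F3)** After step $t$, $\sum_yc_y\le G_t$. This is the lemma "Charging".
- **(F4)** After step $t$, every token has $c\ge V/2-g_{t+1}$. This is the structural theorem with $\beta=1$, applied to one token as in the lemma "Refined framework".

## 3 Technical overview

**1. A clock.** Scale the counts so that $g_k=1$, and let step $t$ occur at time $1/g_t$. The total cost, integrated over time, is at most $G_k-k$. It therefore suffices to show that an average token has integrated cost at least $0.332\,V-1$.

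**2. A potential.** At time $u$, no string scores more than $1/u$. Fix a gain, and add up the excess mass of the windows with that gain that violate this limit. This potential must reach zero by time $u$. Covering one unit of mass lowers it by at most one, which gives a lower bound on the cost. We call the difference *waste*.

**3. Waste or sharing.** Suppose a step at time $u$ covers an offset in mass $A$. The windows ending there already satisfy the limit for time $u$, so they exceed the limit for a slightly later time only slightly. For a short period, most of $A$ is therefore waste, unless $A$ is small compared with the mass of those windows. We compensate for this exception by a payment that we call *rent*.

**4. Bounded rent.** The windows that earn rent overlap the chosen string. Applying (F1) to its prefixes, its suffixes and two of its two-character substrings bounds the rent of a step by an absolute constant. For tokens of at least four characters, the waste outweighs the rent.

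## 4 Warm-up: the clock, short tokens and the barrier

If $g_k=0$, then (F3) and (F4) give $G_k\ge\mathrm{OPT}_k/2$. From now on we assume $g_k>0$ and scale the counts so that $g_k=1$.

Step $t$ has *time* $u_t=1/g_t\le1$. The state at time $u\in(0,1)$ is the state after all steps with $u_t\le u$, and $c(u)$ is the cost in that state. The next gain is less than $1/u$, so (F1) and (F4) hold with $1/u$ in place of $g_{t+1}$.

**Lemma 1 (Clock).** Let $0\le\delta\le1$. Suppose that numbers $Q_y$ satisfy $\sum_yQ_y\le\delta k$ and
$$\int_0^1c_y(u)\,du+Q_y\ \ge\ \rho V_y-(1-\delta)\qquad(y\in S^*).$$
Then $G_k\ge\rho\,\mathrm{OPT}_k$.

*Proof.* By (F3), the integrals sum to at most $\sum_tg_t(1-u_t)=G_k-k$. Since $|S^*|\le k$, we get $G_k-k+\delta k\ge\rho\,\mathrm{OPT}_k-(1-\delta)k$. ∎

**Short tokens.** Let $n\le2$. The paths that miss no offset have mass at least $\mu-2c$. Applying (F1) to $y$ itself gives $1/u\ge V-4c$. Use this on $[\frac16,\frac12]$ and (F4) on $[\frac12,1)$. The result is
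$$\int_0^1c\ \ge\ \frac V3-\frac{\ln3}4-\ln2\ >\ \frac V3-0.968. \tag{1}$$

**The barrier.** The recursion of [1] uses *lines* $(\alpha,\beta)$ that guarantee a window of total gain at least $\alpha V-\beta c$ in the optimal occurrences of a token. In that framework, a line must in particular hold for every weighted family of paths obtained by deleting a prefix and a suffix of the offsets. As $k\to\infty$, the recursion yields $Y(1)$, where $Y(0)=0$ and $Y'=\max(\alpha-\beta Y)$, the maximum being over the lines used.

**Proposition 2 (Barrier).** Every such family of lines has
$$Y(1)\ \le\ \frac12-\frac{2^{1/6}\sqrt{3/2}}{3e}\ <\ 0.33143 .$$

*Proof.* Take $n=3$ and $\mu=1$, and consider two families of paths.

- For $0\le a\le\frac12$, let mass $a$ miss $\{0\}$, let mass $a$ miss $\{4\}$, and leave the rest intact. The cost is $a$, and the best window gains $\max(3-6a,\,2-2a)$.
- For $0\le a\le\frac14$, let masses $\frac12-a,\frac12-a,a,a$ miss $\{0\},\{4\},\{0,1\},\{3,4\}$ respectively. The cost is $\frac12+2a$, and the best window gains $1-2a$.

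Dividing by $V=3$ shows that every line satisfies
$$\alpha-\beta Y\le\max\left(1-6Y,\ \tfrac23-2Y,\ \tfrac12-Y\right)\qquad(0\le Y\le\tfrac13).$$
With this right side, the solution reaches $\frac16$ at time $t_0=\frac16\ln2+\frac12\ln\frac32$. Its value at time $1$ is $\frac12-\frac13e^{t_0-1}$, which is the stated number. ∎

## 5 GreedTok on every corpus

Let $y$ be a token with $n\ge3$. Define $b_1\ge b_2\ge\dots\ge b_{n+1}$ by
$$b_{2j+1}=\frac{(n-j)(n-j-1)}{n-1},\qquad b_{2j+2}=\frac{(n-j)(n-j-1)}{n+1},$$
and put
$$\phi(u)=\sum_{i=1}^{n+1}\frac{(\mu b_i-1/u)_+}{2b_i},\qquad u_*=\min(1,6/V).$$

**Theorem 3 (Baseline).** For $0<u<u_*$ we have $c(u)\ge\phi(u)$.

If also $V\le8$, define
$$\bar\phi(u)=\begin{cases}0,&u\le\frac16,\\ \phi(u),&\frac16<u<u_*,\\ V/2-1/u,&u\ge u_*,\end{cases}
\qquad
\chi(u)=\min\left\{\frac u{40},\ \frac1{80},\ \frac{(u_*-u)_+}5\right\}.$$
By Theorem 3 and (F4), $c\ge\bar\phi$ on $(0,1)$. The *surplus* of $y$ is $X=\int_0^1(c-\bar\phi)$. The next theorem says that, up to the rent, each interior pair covered at time $u$ adds $\chi(u)$ to the surplus.

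**Theorem 4 (Surplus).** There are rents $R_{y,t}\ge0$, equal to zero unless $n\ge3$ and $V\le8$, with the following properties.

**(a)** Every token with $n\ge3$ and $V\le8$ satisfies
$$X+\sum_tR_{y,t}\ \ge\ \sum_t\chi(u_t)\,\Delta_tc^\circ ,$$
where $\Delta_tc^\circ$ is the increase of $c^\circ$ in step $t$.

**(b)** Every step satisfies $\sum_yR_{y,t}\le0.00735$.

**Proposition 5 (Evaluation).** Every token satisfies
$$\int_0^1c+\frac{20}{21}\sum_tR_{y,t}\ \ge\ 0.332\,V-0.993 .$$

These three statements are proved in Appendices A, B and C respectively.

**Theorem 6 (Main lower bound).** GreedTok satisfies
$$G_k\ \ge\ 0.332\cdot\mathrm{OPT}_k$$
on all corpora and at all budgets $k\ge1$. This holds however ties are broken, and also for the lazy loop.

*Proof.* Put $Q_y=\frac{20}{21}\sum_tR_{y,t}$. Theorem 4(b) gives $\sum_yQ_y\le0.007k$. By Proposition 5, Lemma 1 applies with $\delta=0.007$ and $\rho=0.332$. The lazy loop is covered by (F2). ∎

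## 6 Related work, provenance and limitations

**Connections.** The closest precedent for our use of time is the finite-budget theorem for byte-pair encoding in [2]. Its proof tracks windows across short stretches of the run and limits the steps that destroy many of them, which gains a term of order $k^{-1/2}$. Here a related principle changes the limiting constant. The same paper averages linear bounds over score levels in its treatment of overlapping counts. Lemma 1 is an average of this kind, in the tradition of dual fitting [6].

Lemma 7 below is essentially the case of the history lemma of [1] in which both ends are uncovered. Property (C) in Appendix A is the usual consistency condition for path systems; see, for example, [4].

**Verification provenance.** Apart from (F1)–(F4), all proofs are given here. They use no computer search and have not been machine-checked. The numerical part consists of explicit logarithms, rounded in the safe direction in the table of Appendix C.

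**Limitations.** We do not determine the worst case, which now lies in $[0.332,\,0.33862]$. For small budgets, the budget-dependent constants of [1] remain larger than $0.332$. The theorem concerns tokens saved on the training corpus. It carries over to optimal re-encoding with the chosen vocabulary, which saves at least $G_k$, but it gives no ratio for the token count.

## A Paths and the potential: proof of Theorem 3

### A.1 Moves

**Lemma 7 (Uniformity).** After any step, all valid occurrences of a string have the same uncovered interior offsets.

*Proof.* We use induction on the step. Two occurrences that are valid after a step were valid before it, so they agreed before it. A placed occurrence that meets one of them lies inside it, since otherwise it would cover a boundary pair. The scan therefore makes the same decisions inside both. ∎

Fix a token $y$. We split the action of step $t$ on its paths into *moves*, one for each integer $p$, taken in increasing order. Put $q=p+|x_t|$. The *class* $H$ of the move consists of the optimal occurrences for which $x_t$ is placed at relative position $[p,q)$. Here $p<0$ and $q>n+1$ are allowed.

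The move deletes from the paths in $H$ all offsets strictly between $p$ and $q$. By Lemma 7, these paths all lose the same *block* $B$. We ignore moves with $H$ or $B$ empty, and we write $A$ for the mass of $H$. Two properties hold throughout the run.

- **(M)** If $0\le p$ and $q\le n+1$, then $H$ consists of exactly the paths that contain $p$ and $q$ just before the move.
- **(C)** Two paths that both contain offsets $e<e'$ agree between $e$ and $e'$.

For (M), note that a valid occurrence is skipped exactly when an earlier placement in the same step has covered its left boundary.

For (C), use induction on moves. Suppose that a path in $H$ and a path outside $H$ both contain $e<e'$ after a move, and that $B$ lies between these offsets. Then $e\le p<q\le e'$. The second path thus contained $p$ and $q$ before the move, contrary to (M).

### A.2 Frames and runs

A *frame* is a pair $(K,d)$ in which $K$ is an interval with $[1,n]\subseteq K\subseteq[0,n+1]$, and $N=|K|$ satisfies $2\le d\le N\le2d$. A *run* is a set of $d+1$ offsets in $K$ that are consecutive elements of some path. By (C), every path that contains both ends of a run $r$ contains $r$ in this way. Let $W(r)$ be the mass of these paths. A run is a window of gain $d-1$, so (F1) gives
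$$(d-1)\,W(r)\le g_{t+1}\quad\text{after step }t. \tag{2}$$

Since $N\le2d$, no offset has $d$ offsets of $K$ on each side. Each offset can therefore serve only as a left end or only as a right end of runs. Consequently, distinct runs with a common end lie in disjoint sets of paths.

A threshold $w$ is *admissible* if $w\ge\mu/3$, or if $(N,d)=(5,3)$ and $w\ge\mu/4$. A run is *heavy* if $W(r)>w$. The potential is
$$\Psi=\sum_r\,(W(r)-w)_+ .$$

In the exceptional case $(N,d)=(5,3)$, any family satisfying (C) has at most two runs. Indeed, each run omits one offset of $K$. If some run omits an offset that is not an end of $K$, then any other run must omit everything on one side of that offset, which leaves at most one possibility. Moreover, only an end of $K$ can be an end of two runs.

In both admissible cases, no three heavy runs lie in pairwise disjoint sets of paths.

**Lemma 8 (Deleting a common offset).** Let $w$ be admissible. Consider a family of paths of mass $A\le\mu$ that satisfies (C), and suppose that all its paths contain $z\in K$. Deleting $z$ from all of them lowers the potential of this family by at most $(A-w)_+$.

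*Proof.* All masses in this proof refer to the given family. Let $\mathcal R$ be the set of heavy runs containing $z$. We may assume that it is nonempty.

Write a run as $(r^-,z,r^+)$. Put $r\preceq s$ if $s^-$ is a final segment of $r^-$ and $r^+$ is an initial segment of $s^+$. This partial order on $\mathcal R$ has three properties.

- Runs in a common path are comparable. Hence antichains have at most two elements.
- Every interval of the order is a chain.
- A path that contains two runs contains all runs between them.

For a covering pair $r\lessdot s$, let $W(r,s)$ be the mass of the paths containing both. A path with $j\ge1$ runs from $\mathcal R$ contains $j-1$ covering pairs. Hence
$$\sum_{r\in\mathcal R}W(r)-\sum_{r\lessdot s}W(r,s)\le A .$$

Suppose $W(r,s)>w$. Then all intermediate runs of a common path are heavy, so $s$ is the shift of $r$ by one element. After the deletion, $(r\cup s)\setminus\{z\}$ is a new run of mass $W(r,s)$, and different pairs give different new runs. The potential therefore falls by at most
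$$A-|\mathcal R|w+\sum_{r\lessdot s}\min(W(r,s),w).$$
It remains to bound the last sum by $(|\mathcal R|-1)w$.

Call an element *branching* if it has two upper covers $s_1,s_2$. These have no common upper bound, because intervals are chains. If another branching element were $\succeq s_1$, its two upper covers and $s_2$ would form an antichain. So the branching elements are pairwise incomparable, and there are at most two of them.

The number of covering pairs is
$$|\mathcal R|-\#\{\text{maximal elements}\}+\#\{\text{branching elements}\}.$$
If some element is branching, there are two maximal elements. The count is thus at most $|\mathcal R|-1$, unless two elements are branching. In that case the count is $|\mathcal R|$, and the four covering pairs above the branching elements lie in disjoint sets of paths. Their total mass is at most $\mu\le3w$, since branching cannot occur when $(N,d)=(5,3)$. This gives the required bound. ∎

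### A.3 Waste

Fix a frame, an admissible $w$ and a move. A run is *cut* if it lies in a path of $H$ and has an end in $B$. For a cut run $r$, let $W^H(r)$ be its mass within $H$, and let
$$\xi(r)=(W(r)-w)_+-(W(r)-W^H(r)-w)_+$$
be the decrease of its term in $\Psi$.

An offset is *paired* if it is an end of a run contained in $B\cap[1,n]$. For a given move, this depends only on $d$, and it remains true when $d$ decreases.

**Lemma 9 (Waste).** There are numbers $\omega_e\ge0$, for $e\in B\cap K$, such that the move lowers $\Psi$ by at most $\sum_e(A-\omega_e)$. For $1\le e\le n$ they satisfy the following.

1. $\omega_e\ge\min(A,w)-\sum\xi(r)$, where the sum is over the cut runs with end $e$.
2. If $e$ is paired, then $\omega_e\ge\frac12\min(A,w)$.
3. If $e$ is not paired, the sum in item 1 may be restricted to runs that contain $p$ or $q$.

If $N=d$, we may take $\omega_e=A$.

*Proof.* If $N=d$, there are no runs and $\Psi=0$. Otherwise, each cut run will carry a charge, which we assign to its end in $B$. If both ends lie in $B$ and one of them is $0$ or $n+1$, such an end takes the whole charge. If both ends lie in $B\cap[1,n]$, they share it equally.

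*Case 1: $B$ contains an end of $K$.* Only cut runs lose mass. Give $r$ the charge $\xi(r)\le W^H(r)$, and let $\omega_e$ be $A$ minus the charge on $e$. Runs with a common end lie in disjoint sets of paths, so $\omega_e\ge0$.

*Case 2: $B$ contains no end of $K$.* Every affected run that is not cut, whether destroyed or created, has offsets on both sides of $B$. It therefore contains $p$ and $q$, and by (M) all its mass lies in $H$. The decrease of $\Psi$ thus equals the decrease of the potential of $H$ alone, plus
$$\sum_{r\text{ cut}}\eta(r),\qquad\text{where }\eta(r)=\xi(r)-(W^H(r)-w)_+ .$$
Deleting the offsets of $B\cap K$ one at a time preserves (C) within $H$. By Lemma 8, the potential of $H$ falls by at most $|B\cap K|(A-w)_+$.

Give $r$ the charge $\eta(r)$, and let $\omega_e$ be $\min(A,w)$ minus the charge on $e$. We have
$$0\le\eta(r)\le\min\{\xi(r),\,W^H(r),\,w\},\qquad \xi(r)\le(W(r)-w)_+ .$$
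The charge on $e$ is therefore at most $A$. It is at most $w$ if at most one heavy run ends at $e$. If two heavy runs end at $e$, then $(N,d)\ne(5,3)$, and the charge is at most $\mu-2w\le w$. Hence $\omega_e\ge0$.

Item 1 follows in both cases. A paired offset is an end of only one cut run and takes half of its charge, which gives item 2. An unpaired interior offset is charged only by runs that leave $B$, and these contain $p$ or $q$. This gives item 3. ∎

Now take $w=1/(u(d-1))$, and suppose that it is admissible. Initially $\Psi\ge(N-d)(\mu-w)$. At time $u$ we have $\Psi=0$, by (2). Summing Lemma 9 over all moves up to time $u$ gives
$$c_K(u)\ \ge\ (N-d)(\mu-w)+\sum_{\text{moves}}\ \sum_{e\in B\cap K}\omega_e . \tag{3}$$

### A.4 The schedule

*Proof of Theorem 3.* Let $\nu=\nu(u)$ be the number of indices $i\le n+1$ with $\mu b_i>1/u$, and let $j=\lfloor\nu/2\rfloor$. We use two frames.

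| | first frame | second frame |
|---|---|---|
| $\nu=2j$ | $([0,n],\ n-j+1)$ | $([1,n+1],\ n-j+1)$ |
| $\nu=2j+1$ | $([0,n+1],\ n-j+1)$ | $([1,n],\ n-j)$ |

Both satisfy $N\le2d$, because $\nu\le n+1$. Both thresholds are at least $w_0=1/(u(n-j))$. We check that they are admissible.

- If $j\ge n/2$, then $1/u\ge V/6$ gives $w_0\ge\mu/3$.
- If $j<n/2$, then $1/u\ge\mu b_{2j+2}$. So $w_0\ge\mu(n-j-1)/(n+1)$, which is at least $\mu/3$ unless $(n,j)=(3,1)$.
- If $n=3$ and $\nu=2$, then $1/u\ge\mu b_3=\mu$, so $w_0\ge\mu/2$.
- If $n=3$ and $\nu=3$, the first frame has $(N,d)=(5,3)$ and $w\ge\mu/4$. The second has $w\ge\mu/2$.

Now average (3) over the two frames. The mean of $c_K$ is $c$. The mean of $(N-d)(\mu-w)$ is $\nu\mu/2-M_\nu/u$, where
$$M_{2j}=\frac j{n-j},\qquad M_{2j+1}=\frac{j+1}{2(n-j)}+\frac j{2(n-j-1)} .$$
Since $M_i-M_{i-1}=1/(2b_i)$, this mean equals $\phi(u)$. ∎

## B Rent: proof of Theorem 4

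### B.1 Definition of the rent

A *hit* is a move together with an offset $e\in B\cap[1,n]$. Its mass is $A$. The hits of step $t$ have total mass $\Delta_tc^\circ$.

By Lemma 7, all placed occurrences of $x_t$ have the same gain $\ell$, so their total mass is $g_t/\ell$. Number their newly covered pairs $1,\dots,\ell$ from the left. This gives every hit a *position*. Put $m=\lceil\ell/80\rceil$. A hit is *inner* if its position $i$ satisfies $m<i\le\ell-m$, and *outer* otherwise.

For an offset $e\in[1,n]$ of $y$, define two masses.

- $U_e$ is the mass of the paths that, just before step $t$, contain $e$ and also the endpoint $p$ or $q$ of some inner hit at $e$ in that step.
- $E_e$ is the mass of the paths that contain $e-1$, $e$ and $e+1$ at time $\frac18$.

For a token with $n\ge3$ and $V\le8$, write $u=u_t$ and $\chi=\chi(u)$, and put
$$R_{y,t}=\frac{\chi^2}{2u}\sum_eU_e+
\begin{cases}
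\dfrac{\chi^2}{2u}\displaystyle\sum_{e\text{ with an outer hit}}E_e,&\ell\le10,\\[3mm]
\chi\cdot(\text{total mass of the outer hits}),&\ell\ge11.
\end{cases}$$
All hits in this formula are those of step $t$ on $y$.

### B.2 Proof of (a)

Use the schedule of Appendix A.4, except that $\nu=0$ at all times up to $\frac16$. The first frames form one *track*, and the second frames form another. Along each track, $d$ is non-increasing in time.

Consider a move at time $u$ and an offset $e$ in its block. Its *yield* on a track is $\int_u^{u_*}\omega_e(v)\,dv$. Here $\omega_e(v)$ comes from Lemma 9, with the frame and threshold of time $v$, and is zero if $e\notin K$. Yields are nonnegative. By (3), the surplus $X$ is at least the total yield, averaged over the two tracks.

**Early moves.** Up to time $\frac16$ we have $N=d$, so $\omega_e=A$. The moves at times at most $\frac18$ therefore have average total yield at least
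$$\frac{c(1/8)}{24}\ \ge\ \frac{c(1/8)}{320}+\frac{3\,c(1/8)}{80}. \tag{4}$$
These moves have $\chi\le\frac1{320}$, so the first term pays $\chi A$ for each of their hits. We keep the second term in reserve.

**Parents.** Now fix a track and a step $t$ at time $u>\frac18$ with $\chi=\chi(u)>0$. We use only times $v\in[u,u+5\chi]$. They satisfy $v\le u_*$ and $v\le\frac98u$.

Fix such a time $v$, with its frame and threshold $w$. Let $r$ be a run with end $e$ at some moment during the step. Before the step, all paths containing $r$ agreed between its ends. The $d+1$ offsets of that common stretch nearest to $e$ form a run $r_0$, which we call the *parent* of $r$. We measure $W(r_0)$ before the step. By (2),
$$W(r)\le W(r_0)\le wv/u . \tag{5}$$

We distinguish three kinds of hits.

**Large hits: $A\ge\mu/4$.** Suppose first that $A\ge w$. At most two heavy runs end at $e$, so Lemma 9(1) and (5) give $\omega_e(v)\ge w(3-2v/u)$.

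If instead $A<w$, the sum in Lemma 9(1) is at most $(1-u/v)\mu\le\mu/9$. Hence $\omega_e(v)\ge5A/9$.

In both cases $\omega_e(v)\ge\frac A4(3-2v/u)$. The yield is therefore at least $\frac A4\cdot5\chi\cdot\frac78\ge\chi A$.

**Small paired hits.** Suppose that $A<\mu/4$ and that $e$ is paired at some time in $[u,u+\chi]$. It then stays paired on $[u+\chi,u+5\chi]$. Since $A<w$, Lemma 9(2) gives a yield of at least $2\chi A$.

**The remaining hits.** A periodic string may hit the same offset several times in one step, so we treat these hits together. Let $\mathcal H$ be a set of remaining hits of this step at the offset $e$, with total mass $A(\mathcal H)$. Fix $v\in[u,u+\chi]$.

For a parent $r_0$ with end $e$, consider the sum of $(W(r)-w)_+$ over its current children. It starts at $(W(r_0)-w)_+$. It never increases, because the path sets of the children only shrink or split. A move that deletes $e$ lowers it by the values $\xi(r)$ of its cut children.

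By Lemma 9(3) and (5), it follows that
$$\sum_{\mathcal H}\omega_e(v)\ \ge\ A(\mathcal H)-\sum_{r_0}(W(r_0)-w)_+\ \ge\ A(\mathcal H)-\frac{v-u}u\sum_{r_0}W(r_0).$$
Here $r_0$ ranges over the parents of the runs that are cut by a hit of $\mathcal H$ and contain its endpoint $p$ or $q$.

Such a parent contains that endpoint too. Indeed, earlier moves of the step have not changed the paths of the hit's class between $p$ and $q$. The parents also lie in disjoint sets of paths. Hence $\sum W(r_0)\le\mu$, and $\sum W(r_0)\le U_e$ if all hits in $\mathcal H$ are inner.

Integrating over $[u,u+\chi]$, we find that the remaining inner hits at $e$ yield at least
$$\chi A(\mathcal H)-\frac{\chi^2}{2u}U_e .$$
The rent pays the last term.

For outer hits with $\ell\ge11$, the rent pays $\chi A$ directly. For outer hits with $\ell\le10$, the same bound holds with $\mu$ in place of $U_e$. Yields are nonnegative, so we may multiply that bound by $E_e/\mu\le1$. The yield is then at least
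$$\chi A(\mathcal H)-\Big(1-\frac{E_e}\mu\Big)\chi A(\mathcal H)-\frac{\chi^2}{2u}E_e .$$
Again the rent pays the last term.

Over the whole run, the hits at $e$ have mass at most $\mu$. Also, $\mu-E_e\le a_{e-1}+a_e+a_{e+1}$ at time $\frac18$. The middle terms therefore total at most
$$\frac1{80}\sum_{e=1}^n(\mu-E_e)\ \le\ \frac{3\,c(1/8)}{80},$$
which is the reserve in (4). Averaging over the two tracks proves (a). ∎

### B.3 Proof of (b)

Put $\varepsilon=\frac1{40}$ and $g=g_t=1/u$. Every token has $\chi\le\varepsilon u$ and $\chi\le\varepsilon/2$. Hence
$$\frac{\chi^2}{2u}\le\frac{\varepsilon^2}{2g}\qquad\text{and}\qquad\frac{\chi^2}{2u}\le\frac{\varepsilon^2}4 . \tag{6}$$

**Inner hits.** Let $z_j$ be the suffix of $x_t$ that starts at position $\ell-j$. By Lemma 7, each valid occurrence of $z_j$ before the step has gain $j$. It also ends in a valid occurrence of $z_{j'}$ for every $1\le j'\le j$.

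If a path counts towards $U_e$ through a right endpoint $q$, then a valid occurrence of some $z_j$ with $m\le j\le\ell-m-1$ starts at $e$. In each path, select such an occurrence at the leftmost counted offset. Skip the $j+1$ offsets of the path in $[e,q)$, and repeat.

The selected occurrences are pairwise disjoint, over all paths of all tokens. Let $n_j$ be the mass of those with index at least $j$. Applying (F1) to $z_j$ gives $n_j\le g/j$. The contribution of right endpoints to $\sum_y\sum_eU_e$ is thus at most
$$(m+1)n_m+\sum_{j>m}n_j\ \le\ gS,\qquad\text{where }S=1+\sum_{j=m}^{\ell-m-1}\frac1j .$$
Left endpoints are handled in the same way with prefixes of $x_t$. By (6), the inner hits cost at most $\varepsilon^2S$ in rent.

**Outer hits with $\ell\le10$.** There are at most two outer positions. All offsets hit at one position lie in the middle of the same two-character string. Its occurrences at even offsets of optimal occurrences are pairwise disjoint, and so are those at odd offsets.

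By (F1) at time $\frac18$, each position therefore contributes at most $16$ to the sum of the $E_e$ over all tokens. By (6), the outer rent is at most $8\varepsilon^2$.

**Outer hits with $\ell\ge11$.** These have total mass at most $2mg/\ell$. Their rent is at most $2m\varepsilon/\ell=80m\varepsilon^2/\ell$.

**The total.** Let $h_j=1+\frac12+\dots+\frac1j$. In units of $\varepsilon^2$, the rent of the step is bounded as follows.

- For $\ell\le10$, it is at most $9+h_8<11.72$.
- For $11\le\ell\le80$, it is at most $80/\ell+1+h_{\ell-1}$. This is non-increasing on that range and is less than $11.21$ at $\ell=11$.
- For $\ell>80$, it is at most $2+1+\frac12+\ln80<8$.

Finally, $11.72/1600<0.00735$. ∎

## C The constant: proof of Proposition 5

The case $n\le2$ follows from (1), so let $n\ge3$. Put
$$\Lambda(z)=\int_0^1(z-1/u)_+\,du=\begin{cases}z-1-\ln z,&z\ge1,\\0,&z\le1.\end{cases}$$
This function is convex, and
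$$\Lambda(z)\ge(1-1/\lambda)z-\ln\lambda\qquad(\lambda\ge1). \tag{7}$$

### C.1 The baseline

We have $\sum_{i\le n}1/(2b_i)=M_n=1$ and $b_n\ge n/4>b_{n+1}$. For $4\le V\le6$, it follows that
$$\int_0^1\phi=\frac V2-1-\ln\frac V3-T_n+\frac{\Lambda(\mu b_{n+1})}{2b_{n+1}},
\qquad T_n=\sum_{i=1}^n\frac1{2b_i}\ln\frac{3b_i}n . \tag{8}$$

**Lemma 10.** For all $n\ge3$, we have $T_n\le T:=2+\ln3-4\ln2<0.32603$.

*Proof.* The values for $n\le7$ are in the table below. Let $n\ge8$, and note that $T=\int_1^2\ln(3/z^2)\,dz$.

Partition $[1,2]$ at the points $n/(n-j)$. A cell $[z,z']$ between two consecutive points corresponds to the terms $2j+1$ and $2j+2$ of $T_n$. Their sum is
$$(z'-z)\Big(\ln\frac3{zz'}-\kappa\Big),\qquad\text{where }\kappa=\frac12\sum_\pm\Big(1\pm\frac1n\Big)\ln\Big(1\pm\frac1n\Big)\ge\frac1{2n^2}.$$
For odd $n$, there is a last cell of length $2/(n+1)$. It corresponds to the term $i=n$, which equals $(z'-z)\ln(3/zz')$.

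Thus $T_n$ is the trapezoid sum for $T$, reduced by at least $\frac{n-1}{n+1}\cdot\frac1{2n^2}\ge\frac7{18n^2}$. On one cell, the trapezoid rule exceeds the integral by
$$(z+z')\ln\frac{z'}z-2(z'-z)\ \le\ \frac{(z'-z)^3}{6zz'}\ \le\ \frac1{6n^2}\int_z^{z'}s^2\,ds .$$
The first inequality is $\operatorname{artanh}s-s\le s^3/(3(1-s^2))$ at $s=(z'-z)/(z'+z)$. The second uses $z'-z\le zz'/n$. These errors sum to at most $\frac7{18n^2}$. ∎

**Small values of $V$.** The first $n$ terms of $\int_0^1\phi$ form a convex function of $V$. Its derivative at $V=4.2$ is $\frac12-\frac1{4.2}<0.332$. For $V\le4.2$, Theorem 3 therefore gives
$$\int_0^1c-0.332V+0.993\ \ge\ 0.168\cdot4.2-\ln1.4-T-0.007\ >\ 0 .$$

**Large values of $V$.** Let $V=6\sigma$ with $\sigma\ge1$. By scaling, $\int_0^{u_*}\phi$ equals the value of (8) at $V=6$. Moreover,
$$\int_{u_*}^1\Big(\frac V2-\frac1u\Big)du=3(\sigma-1)-\ln\sigma . \tag{9}$$
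For $V\ge8$, Theorem 3 and (F4) now give
$$\int_0^1c-0.332V+0.993\ \ge\ 1.001-\ln2-T+\Lambda(4/3)\ >\ 0 .$$

It remains to treat $4.2\le V\le8$.

### C.2 The surplus

The function $\chi$ has slope $\frac1{40}$ on $[0,\frac12]$, slope $-\frac15$ on $[u_*-\frac1{16},u_*]$, and slope zero elsewhere. Summation by parts turns Theorem 4(a) into
$$X+\sum_tR_{y,t}\ \ge\ \frac15\int_{u_*-1/16}^{u_*}c^\circ-\frac1{40}\int_0^{1/2}c^\circ . \tag{10}$$

For the first integral, let $\theta=\lfloor n/2\rfloor$. The frame $([1,n],\theta+1)$ has an admissible threshold for $u<u_*$. By (3), the mean of $c^\circ$ on $[u_*-\frac1{16},u_*]$ is at least
$$J=(n-1-\theta)(\mu-\bar g/\theta),$$
where $\bar g$ is the mean of $1/u$ on that interval.

For the second integral, put
$$\psi(u)=\max_{h\in\{1,\dots,n-1\}}(n-1-h)\Big(\mu-\frac1{uh}\Big)\ \le\ \big(\sqrt V-u^{-1/2}\big)_+^2,\qquad I=\int_0^{1/2}\psi .$$
We claim that $c^\circ\le2(c-\bar\phi)+\psi$ for $u\le\frac12$. This is clear where $\bar\phi=0$.

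Elsewhere we have $1\le\nu\le n$, because $\mu b_{n+1}<V/4\le2$. Apply (3) to the frame $([0,n+1],n-j+1)$, whose threshold $w_0$ is admissible by Appendix A.4. Since $c^\circ=2c-c_{[0,n+1]}$, we obtain
$$c^\circ\le2(c-\phi)+\big[2\phi-(j+1)(\mu-w_0)\big].$$
The bracket is the term of $\psi$ with $h=n-j$ if $\nu$ is even, and with $h=n-j-1$ if $\nu$ is odd. This proves the claim.

Substituting both bounds into (10) gives $\frac{21}{20}X+\sum_tR_{y,t}\ge(J-2I)/80$. It therefore suffices to prove that
$$F(V):=\int_0^1\bar\phi+\frac{J-2I}{84}-0.332V+0.993\ \ge\ 0 .$$

### C.3 The range $4.2\le V\le6$

Here $\bar\phi=\phi$ and $\bar g=16\ln\frac{16}{15}=1.032616\ldots$. The integral $I$ is at most its value at $V=6$, which is
$$I_n=\sum_{h=1}^{n-2}\frac{n-1}{h(h+1)}\,\Lambda\!\Big(\frac{3h(h+1)}{n(n-1)}\Big)\ \le\ 6-4\sqrt3+\ln3\ <\ 0.17041 .$$
By (7) and (8), we have $F(V)\ge\alpha V-\ln(V/3)-\beta$ for any $\lambda\ge1$, where
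$$\alpha=0.168+\frac{n-1-\theta}{84n}+\frac{1-1/\lambda}{2n},\qquad
\beta=T_n+0.007+\frac{(n-1-\theta)\bar g}{84\,\theta}+\frac{I_n}{42}+\frac{\ln\lambda}{2b_{n+1}} .$$

For $n\ge8$, take $\lambda=1.2$. We have $1/(2b_{n+1})\le7/(3n)$. We also have $J\ge(1-2/n)(V/2-\bar g)$: this is an equality for even $n$, and it follows from $V\ge4\bar g$ for odd $n$. So for $n\ge8$ we may instead use
$$\alpha=0.168+\frac1{168}+\frac1{14n},\qquad
\beta=T+0.007+\Big(1-\frac2n\Big)\frac{\bar g}{84}+\frac{0.17041}{42}+\frac{7\ln1.2}{3n}.$$
These expressions are affine in $1/n$. It suffices to check them at $1/n=1/8$ and at $1/n=0$.

The minimum of $\alpha V-\ln(V/3)$ over $V>0$ is $1+\ln3\alpha$. In every row of the following table, it exceeds $\beta$.

| case | $T_n\le$ | $I_n\le$ | $\lambda$ | $\alpha\ge$ | $\beta\le$ | $1+\ln3\alpha\ge$ |
|---|---|---|---|---|---|---|
| $n=3$ | 0.31826 | 0 | 1 | 0.171968 | 0.33756 | 0.33816 |
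| $n=4$ | 0.31725 | 0.04727 | 1 | 0.170976 | 0.33153 | 0.33237 |
| $n=5$ | 0.32226 | 0.07074 | 1.1 | 0.181852 | 0.39090 | 0.39404 |
| $n=6$ | 0.32256 | 0.08408 | 1.1 | 0.179544 | 0.37948 | 0.38127 |
| $n=7$ | 0.32395 | 0.09772 | 1.1 | 0.179595 | 0.37735 | 0.38156 |
| $1/n=1/8$ | 0.32603 | 0.17041 | 1.2 | 0.182880 | 0.39949 | 0.39968 |
| $1/n=0$ | 0.32603 | 0.17041 | 1.2 | 0.173952 | 0.34939 | 0.34963 |

Hence $F\ge0$ on $[4.2,6]$. At the right endpoint we get slightly more:
$$F(6)\ \ge\ (1+\ln3\alpha-\beta)+\Lambda(6\alpha)\ \ge\ \Lambda(1.0258)\ >\ 0.0003 . \tag{11}$$

### C.4 The range $6\le V\le8$

Write $V=6\sigma$. We compare each term of $F$ with its value at $V=6$.

- For $u\le\frac16$, at most $n$ terms of $\phi$ are positive, and each is at most $(V-1/u)/(2n)$. Replacing $\phi$ by zero there loses at most $\Lambda(\sigma)/2$. The integral beyond $u_*$ is given by (9).
- $J$ does not decrease with $\sigma$. Indeed, $\mu$ has derivative $6/n$, the mean $\bar g=16\ln\frac{16}{16-\sigma}$ has derivative at most $1.1$, and $\theta\ge n/3$.
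- By scaling, $I$ increases by $\int_{1/(2\sigma)}^{1/2}\psi$. This is at most $\ln\sigma$, because $\psi\le1/u$ on that interval.

With $\zeta=\ln\sigma\ge0$, these estimates give
$$F(V)-F(6)\ \ge\ \frac{\Lambda(\sigma)}2+0.008(\sigma-1)-\frac\zeta{42}\ \ge\ \frac{\zeta^2}4-0.016\,\zeta\ \ge\ -0.000256 .$$
By (11), $F(V)>0$. This completes the proof of Proposition 5. ∎
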